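\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LO}{\mathcal{LO}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Ob}{\overline{\Omega}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qs}[thm]{Question}

\title{\sc Isolated left-orderings and groups of germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a local criterion for the space of left-orderings of a group to be either finite or free of isolated points.

In \S 2 we show that an isolated point in an infinite space of left-orderings produces a minimal action on the line having a parabolic point with small stabilizer. In \S 3 we derive algebraic restrictions on the groups that act in this way.

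In \S 4 we show that, for a group acting on a compact ordered space, the existence of such actions can be read from the groups of germs. The dichotomy follows for every group of homeomorphisms of the interval with solvable groups of germs, in particular for all groups of piecewise affine or piecewise projective homeomorphisms. It also follows for all locally virtually solvable groups, of any cardinality. This extends theorems of Rivas and of Rivas and Tessera.
\end{abstract}

\section{Introduction}

A \emph{left-ordering} of a group $G$ is a total order $\preceq$ preserved by left multiplication. It is determined by its \emph{positive} elements, those with $g\succ id$. The set $\LO(G)$ of all left-orderings is a compact, totally disconnected space, which is metrizable if $G$ is countable \cite{sikora}. An ordering is \emph{isolated} in $\LO(G)$ exactly when some finite set of its positive elements is positive for no other ordering.

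Tararin described the groups for which $\LO(G)$ is finite, and Linnell \cite{linnell} showed that $\LO(G)$ is otherwise uncountable. An infinite space of left-orderings may nevertheless have isolated points. This happens for the braid groups $B_n$, $n\geq 3$ \cite{dd}, and for $F_2\times\Z$ \cite{mr}.

In his thesis, Rivas proved that the space of Conradian orderings never behaves in this way \cite[Theorem C]{rivas}. He also proved that $\LO(G)$ is finite or a Cantor set whenever $G$ has a finite, nonzero number of Conradian orderings \cite[Theorem D]{rivas}. Such groups are solvable of finite rank. Rivas and Tessera \cite{rt} later obtained the same dichotomy for all countable virtually solvable groups. By work of Navas \cite{navas}, it also holds for groups without free subsemigroups. (Throughout, free subgroups and free subsemigroups have rank two.) Deroin, Navas and Rivas \cite[\S 3.3]{dnr} asked how far the dichotomy extends among groups without free subgroups. They singled out a non-solvable extension of an infinitely iterated wreath product of copies of $\Z$, due to Brin and Navas, as a likely case.

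\subsection{Description of the main results}

Our main result says that solvability is only needed at the level of germs.

A \emph{compact ordered space} is a totally ordered set $X$ that is compact in the order topology; equivalently, every subset of $X$ has a supremum and an infimum. The basic example is $[0,1]$. Let $G$ be a group of order-preserving bijections of $X$. For $z\in X$, let $G_z$ be the stabilizer of $z$, and let $G_z^0$ be the subgroup of elements that are trivial on some neighborhood of $z$. The \emph{group of germs} at $z$ is $G_z/G_z^0$.

We call a group \emph{tame} if every nontrivial quotient of a finitely generated subgroup has a nontrivial normal subgroup without free subsemigroups. Tameness passes to subgroups, quotients and directed unions. A group is tame if it has an ascending, possibly transfinite, normal series whose factors contain no free subsemigroup: in a given quotient, look at the first term of the series with nontrivial image. In particular, locally virtually solvable groups are tame.

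\medskip

\noindent{\bf Theorem A.} \emph{Let $G$ be a group of order-preserving bijections of a compact ordered space. If all its groups of germs are tame (for instance, solvable), then $\LO(G)$ is either finite or has no isolated points. In particular, if $G$ is countable, then $\LO(G)$ is finite or a Cantor set.}

\medskip

A left-ordered group acts faithfully on a compact ordered space, namely its Dedekind completion with two endpoints added. Hence Theorem A applies to every tame left-orderable group, whatever its cardinality. It thus contains \cite[Theorem D]{rivas} and the theorem of Rivas and Tessera. But the group in Theorem A need not be tame, or even amenable.

\begin{cor}\label{cor pp}
\emph{Let $G$ be any group of orientation-preserving piecewise projective homeomorphisms of a compact interval or of the line, each having finitely many pieces. Unless $G$ embeds in $\Q$, the space $\LO(G)$ has no isolated points.}
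\end{cor}

This covers all groups of piecewise affine homeomorphisms of $[0,1]$, among them the group of Brin and Navas mentioned above \cite{brin}. It also covers the non-amenable groups of Monod \cite{monod} and of Lodha and Moore \cite{lm}, with all their subgroups.

The orderings in Theorem A need not be related to the given action. To handle all of them at once, we isolate a dynamical feature that every failure of the dichotomy must display. By the \emph{support} of a bijection we mean the set of points that it moves.

\begin{defn}\label{def cusp}
A \emph{cusp action} of a group $L$ is a minimal action on $\R$ by orientation-preserving homeomorphisms, not necessarily faithful, for which there are $x\in\R$ and $h\in L$ such that:

\smallskip
\noindent $(i)$ $h(x)=x$, and $h(y)<y$ for all $y\neq x$ close to $x$;

\smallskip
\noindent $(ii)$ the elements fixing $x$ have only finitely many distinct supports.

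\smallskip
\noindent A group is \emph{cusp-free} if none of its finitely generated subgroups has a cusp action.
\end{defn}

Subgroups and quotients of cusp-free groups are cusp-free.

\begin{ex}\label{ex modular}
The group of all lifts of elements of $\mathrm{PSL}_2(\Z)$ to the universal cover of $\R\mathrm{P}^1$ is $B_3$, and this is a cusp action. Indeed, it is minimal, and the stabilizer of a lift of $\infty$ is generated by a lift of $t\mapsto t-1$. Since $B_3$ has two generators, a cusp-free group has no free subgroups.
\end{ex}

Theorem A is the combination of the next two results. The first one has no hypothesis on the structure of the group.

\medskip

\noindent{\bf Theorem B.} \emph{If $\LO(G)$ is infinite and has an isolated point, then some subgroup of $G$ generated by three elements has a cusp action.}

\medskip

\noindent{\bf Theorem C.} \emph{Tame groups are cusp-free. Moreover, a group of order-preserving bijections of a compact ordered space is cusp-free if and only if all its groups of germs are cusp-free.}

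\medskip

The proof of Theorem B begins as in \cite{navas,rt}: one passes to the Conradian soul and tries to approximate the ordering by moving a base point. See also Matsumoto's study of isolated orderings \cite{matsumoto}. Rivas and Tessera continue by induction along the derived series. We replace that induction by Proposition \ref{prop link}, which uses the parabolic point to make any finite family of nontrivial elements with fixed points cross one of its conjugates. The commutator argument in \S\ref{sec technical} goes back to Brin and Squier \cite{bs}. The idea of using commuting subgroups from one action to constrain the other actions is central in \cite{bmrt}.

Theorem A fails if a single group of germs is exempted from the hypothesis; see Example \ref{ex sharp}. We do not know whether tameness can be replaced by the assumption of satisfying a law; see Question \ref{q law}.

\subsection{Some basic facts}

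The convex subgroups of a left-ordered group $(G,\preceq)$ form a chain. If $C$ is one of them, then $\preceq$ induces a $G$-invariant total order on $G/C$. Moreover, any left-ordering of $C$ extends to a left-ordering of $G$ with the same signs as $\preceq$ outside $C$ \cite[\S 1.2]{rivas}. We refer to this as \emph{convex extension}.

An ordering is \emph{Conradian} if for all positive $f,g$ there is $n\geq1$ with $fg^n\succ g$. The \emph{Conradian soul} of $\preceq$ is the largest convex subgroup on which $\preceq$ is Conradian. A \emph{crossing} is a tuple $(f,g,u,v,w)$ of elements of $G$ such that
\[
u\prec w\prec v,\qquad g^nu\prec v\ \text{ and }\ u\prec f^nv\ \text{ for all } n\geq 1,\qquad f^Nv\prec w\prec g^Mu
\]
for some $M,N\geq 1$. We use the following four published results.

\begin{thm}[Navas--Rivas; \cite{nr}, {\cite[Theorem A]{rivas}}]\label{thm crossing}
\emph{A left-ordering is Conradian if and only if it has no crossing.}
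\end{thm}

\begin{thm}[Navas, Navas--Rivas; \cite{navas,nr}, {\cite[\S 2.3.2]{rivas}}]\label{thm soul}
\emph{The Conradian soul of an isolated left-ordering of a nontrivial group is nontrivial and has only finitely many left-orderings.}
\end{thm}

\begin{thm}[Tararin; {\cite[\S 5.2]{km}}, {\cite[\S 6]{matsumoto}}]\label{thm tararin}
\emph{A left-orderable group $H$ with finitely many left-orderings has a normal series
\[
\{id\}=H_0\lhd H_1\lhd\dots\lhd H_m=H
\]
with torsion-free Abelian factors of rank one. Each $H_i$ is convex for every left-ordering of $H$, and no quotient $H_{i+2}/H_i$ is bi-orderable.}
\end{thm}

\begin{thm}[Margulis \cite{margulis}]\label{thm margulis}
\emph{A group of homeomorphisms of the circle either preserves a probability measure or has a free subgroup.}
\end{thm}

\section{From an isolated ordering to a cusp}

Assume that $\LO(G)$ is infinite, and that $\preceq$ is the only left-ordering for which a certain finite set $S$ is positive.

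If $C\subsetneq C'$ are convex subgroups, then $S$ meets $C'\setminus C$. Otherwise, reversing the ordering on $C'$ and then restoring it on $C$ would give another ordering for which $S$ is positive. So there are finitely many convex subgroups.

Let $H$ be the Conradian soul. By Theorem \ref{thm soul}, we have $\{id\}\neq H\neq G$, and $H$ has a series $(H_i)_{0\leq i\leq m}$ as in Theorem \ref{thm tararin}. Let $\Gamma$ be the smallest convex subgroup properly containing $H$. The restriction of $\preceq$ to $\Gamma$ is not Conradian. By convex extension, it is the only left-ordering of $\Gamma$ for which $S\cap\Gamma$ is positive. We may therefore assume that $G=\Gamma$.

Let $\Omega=G/H$ with its invariant order, and let $x\in\Omega$ be the coset $H$. The action of $G$ extends to the Dedekind completion $\Ob$, to which we add no endpoints. Each $c\in\Ob$ defines a left-ordering $\preceq_c$ of $G$ by
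\[
g\succ_c id\iff gc>c,\ \text{ or }\ gc=c\text{ and }g\succ id.
\]
A \emph{block} is a convex set $B\subseteq\Omega$ each of whose translates is equal to $B$ or disjoint from $B$. If $x\in B$, then $\{g\mid gx\in B\}$ is a convex subgroup containing $H$. Hence
\begin{equation}\label{eq block}
\text{the only blocks containing $x$ are $\{x\}$ and $\Omega$.}
\end{equation}

\subsection{Some lemmata}

\begin{lem}\label{lem contract}
\emph{The order of $\Omega$ is dense and has no endpoints. Moreover, $x$ lies in an open interval $V\subseteq\Ob$ that can be mapped by an element of $G$ into any nonempty open interval.}
\end{lem}

\noindent\emph{Proof:} Theorem \ref{thm crossing} gives a crossing $(f,g,u,v,w)$. As in \cite[\S 1.1]{nr}, put
\[
\alpha=f^Ng^M,\qquad \beta=g^Mf^N,\qquad u'=f^Nw,\qquad v'=g^Mw.
\]
The definition of a crossing gives $u'\prec w\prec v'$, as well as $u\prec f^nw$ and $g^nw\prec v$ for all $n\geq0$. Thus $\alpha u'\succ f^Ng^Mu\succ f^Nw=u'$ and $\alpha v'=f^Ng^{2M}w\prec f^Nv\prec w$. Together with the symmetric estimates for $\beta$, this yields
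\[
u'\prec\alpha u'\prec\alpha v'\prec w\prec\beta u'\prec\beta v'\prec v'.
\]
If $u'$ and $v'$ were in the same coset of $H$, then $(u'^{-1}\alpha u',\,u'^{-1}\beta u',\,id,\,u'^{-1}v',\,u'^{-1}w)$ would be a crossing inside the Conradian group $H$. So $u'x<v'x$.

Let $I=[u'x,v'x]\subseteq\Ob$ and $I_k=\beta^k\alpha I$ for $k\geq 0$. These are nondegenerate subintervals of $I$ with endpoints in $\Omega$, and $\max I_k\leq\min I_{k+1}$. Hence they converge to a point $\ell\in\Ob$, and $I\cap\Omega$ is infinite.

The points of $\Omega$ separated from $x$ by finitely many points form a block. It is not $\Omega$, since $I\cap\Omega$ is infinite, so it is $\{x\}$ by \eqref{eq block}. As $G$ is transitive on $\Omega$, the order is dense and has no endpoints.

Now let $U\subseteq\Ob$ be a nonempty open interval, and let $W$ be the union of its translates. Then $W$ is open and invariant, and it contains $\Omega$. The convex component of $x$ in $W$ meets $\Omega$ in a block with more than one point. By \eqref{eq block} this component contains $\Omega$, so $W=\Ob$. In particular, some translate of $U$ contains $\ell$, and thus contains $I_k$ for large $k$. Therefore $I$ can be mapped into $U$. We take for $V$ a translate of the interior of $I$ that contains $x$. \hfill$\square$

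\begin{lem}\label{lem parabolic}
\emph{Let $h\in H\setminus H_{m-1}$ be positive. There is an open interval $V'\subseteq\Ob$ containing $x$ such that $hc<c$ for all $c\in V'\setminus\{x\}$.}
\end{lem}

\noindent\emph{Proof:} Shrink $V$ so that $V\subseteq(s^{-1}x,sx)$ for all $s\in S\setminus H$. Then $sc>c$ for all $c\in V$ and all $s\in S\setminus H$.

\smallskip
\noindent\underline{Claim.} For each $c\in V\setminus\{x\}$ there is $s\in S\cap H$ with $sc<c$.
\smallskip

If not, then $S$ is positive for $\preceq_c$, so $\preceq_c$ equals $\preceq$. By Lemma \ref{lem contract}, some $\gamma\in G$ maps $V$ into the open interval between $x$ and $c$. This element moves $x$ and $c$ in opposite directions, so it has opposite signs for $\preceq$ and $\preceq_c$. This contradiction proves the claim.

\smallskip

Let $V'=V\cap h^{-1}V$, and suppose that $hc\geq c$ for some $c\in V'\setminus\{x\}$. Then $h\succ_c id$. By Theorem \ref{thm tararin}, $H_{m-1}$ is convex in $(H,\preceq_c)$, so $kc\leq hc$ for all $k\in H_{m-1}$. Hence
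\[
c'=\sup H_{m-1}c\in[c,hc]\subseteq V\setminus\{x\}.
\]
The point $c'$ is fixed by $H_{m-1}$, and $hc'\geq hc\geq c'$.

Let $s\in S\cap H$. If $s\in H_{m-1}$, then $sc'=c'$. Otherwise $s$ and $h$ are both positive in the rank-one group $H/H_{m-1}$, so $s^p\in h^qH_{m-1}$ for some $p,q\geq1$. Then $s^pc'=h^qc'\geq c'$, and so $sc'\geq c'$. This contradicts the Claim at $c'$. \hfill$\square$

\begin{lem}\label{lem hull}
\emph{If $g\in H_i\setminus H_{i-1}$ and $c\in\Omega$, then $\langle g\rangle c$ and $H_ic$ have the same convex hull.}
\end{lem}

\noindent\emph{Proof:} The subgroup $H_{i-1}$ is convex in $(H,\preceq_c)$, and $H_i/H_{i-1}$ has rank one. So each $k\in H_i$ lies between two powers of $g$ for $\preceq_c$. The map $k\mapsto kc$ is non-decreasing for this ordering. \hfill$\square$

\subsection{Proof of Theorem B}

Take $h$ and $V'$ as in Lemma \ref{lem parabolic}. Choose $g_-,g_+\in G$ so that $g_-x<x<g_+x$ and both points $g_\pm x$ lie in $V'$. Let
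\[
L=\langle h,g_-,g_+\rangle,\qquad Y=Lx\subseteq\Omega.
\]
The only fixed point of $h$ in $V'$ is $x$. Therefore $h^ng_+x$ decreases to $x$, and $h^{-n}g_-x$ increases to $x$. Since $L$ is transitive on $Y$, it follows that $Y$ is a countable dense order without endpoints. We identify it with $\Q$ and extend the action of $L$ to $\R$. The two sequences above still converge to $x$ in $\R$. Let us check that this is a cusp action.

\smallskip
\noindent\underline{Condition $(i)$.} If $h^{n+1}g_+x<y\leq h^ng_+x$, then $h(y)\leq h^{n+1}g_+x<y$. So $h(y)<y$ on $(x,g_+x]$, and similarly on $[g_-x,x)$.

\smallskip
\noindent\underline{Condition $(ii)$.} The stabilizer of $x$ is $L\cap H$. As $Y$ is dense in $\R$, the support of $g\in L$ is the union, over $y\in Y$, of the interiors of the convex hulls of the orbits $\langle g\rangle y$. By Lemma \ref{lem hull}, all elements of $L\cap(H_i\setminus H_{i-1})$ have the same support. So at most $m+1$ supports occur.

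\smallskip
\noindent\underline{Minimality.} Let $\Lambda\subseteq\R$ be closed, invariant and nonempty. Suppose that $x\notin\Lambda$, and let $O$ be the component of $x$ in $\R\setminus\Lambda$. This interval is $h$-invariant and contains $h^ng_+x$ and $h^{-n}g_-x$ for large $n$. So it contains $g_\pm x$, and hence $g_\pm O=O$. Thus $O$ is $L$-invariant and contains $Y$, which forces $O=\R$, a contradiction. So $x\in\Lambda$, and then $\Lambda\supseteq\overline{Y}=\R$. \hfill$\square$

\section{On groups acting with a cusp}

In this section $L$ is a subgroup of $\mathrm{Homeo}_+(\R)$ \emph{without free subgroups}, whose action is a cusp action with data $x$ and $h$. A \emph{bump} of a homeomorphism is a component of its support. Let $J^-=(a,x)$ and $J^+=(x,b)$ be the two bumps of $h$ adjacent to $x$, where $a$ and $b$ may be infinite. As $n\to+\infty$, we have
\begin{equation}\label{eq limits}
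h^n(y)\to a\ \text{ for } y\in J^-,\qquad h^n(y)\to x\ \text{ for } y\in J^+.
\end{equation}

\subsection{Some lemmata}

The first lemma follows an argument of Ghys \cite{ghys}; see also \cite{dnr}.

\begin{lem}\label{lem proximal}
\emph{Every compact interval can be mapped by an element of $L$ into any nonempty open set.}
\end{lem}

\noindent\emph{Proof:} Call a compact interval \emph{contractible} if it has this property. By \eqref{eq limits} and minimality, $[x,y]$ is contractible for $y\in J^+$. By minimality again, every point has a contractible neighborhood. Define
\[
\varphi(y)=\sup\{y'>y\mid [y,y']\text{ is contractible}\}\in(y,+\infty].
\]
This map is non-decreasing and commutes with $L$. The set where $\varphi=+\infty$ is invariant and closed upwards. Since $L$ has no global fixed point, this set is $\R$ or empty. In the first case we are done.

Suppose that $\varphi$ is finite everywhere. Its image is invariant, hence dense. The open set on which it is locally constant is invariant and is not $\R$, hence empty. So $\varphi$ is a homeomorphism without fixed points, and $L$ acts on the circle $\R/\langle\varphi\rangle$. By Theorem \ref{thm margulis}, this action preserves a probability measure. It lifts to an invariant measure on $\R$ that is finite on compact sets and, by minimality, positive on nonempty open sets. But for $y\in J^+$, the intervals $h^n\big((h(y),y)\big)$, $n\geq0$, are disjoint and lie in $[x,y]$. This is a contradiction. \hfill$\square$

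\begin{lem}\label{lem fixed}
\emph{Every nontrivial normal subgroup $N$ of $L$ contains a nontrivial element with a fixed point.}
\end{lem}

\noindent\emph{Proof:} Suppose not. Then a strict inequality between two elements of $N$ holds everywhere as soon as it holds at one point. Take $f_0\in N$ with $f_0>id$. By Lemma \ref{lem proximal}, it has conjugates $f_+$ and $f_-$ such that $f_\pm$ sends some point of $J^\pm$ into $J^\pm$. Then $f_+(x)\in J^+$ and $f_-^{-1}(x)\in J^-$. So the smaller of these two elements, say $f$, satisfies both $f(x)\in J^+$ and $f^{-1}(x)\in J^-$. For $f'=hfh^{-1}\in N$ we obtain
\[
f'(x)=h(f(x))<f(x),\qquad f'^{-1}(x)=h(f^{-1}(x))<f^{-1}(x).
\]
Thus $f'<f$ and $f'^{-1}<f^{-1}$ everywhere, which is impossible. \hfill$\square$

\subsection{Simultaneous crossings}

Say that two homeomorphisms $f$ and $g$ are \emph{linked} if they have respective bumps $(p,q)$ and $(p',q')$ with $p<p'<q<q'$. In that case $\langle f,g\rangle$ contains a free subsemigroup. Indeed, after inverting $f$ or $g$ if necessary, high powers of them map $[p',q]$ onto disjoint subintervals, near $q$ and near $p'$ respectively. In particular, linked elements do not commute.

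\begin{prop}\label{prop link}
\emph{Let $v_1,\dots,v_r$ be nontrivial elements of $L$, each having a fixed point. Then there is $\gamma\in L$ such that $\gamma v_i\gamma^{-1}$ and $v_j$ are linked for all $i$ and $j$.}
\end{prop}

\noindent\emph{Proof:} Let $E$ be the union of the boundaries of the supports of the elements fixing $x$. By condition $(ii)$ of Definition \ref{def cusp}, the set $E$ is closed and nowhere dense. For each $i$, choose a boundary point $z_i\in\R$ of the support of $v_i$; it is fixed by $v_i$. By Lemma \ref{lem proximal}, there are $f_+,f_-\in L$ with
\[
f_\pm(z_i)\in J^\pm\setminus E\qquad\text{for all } i.
\]
Put $v_i^\pm=f_\pm v_if_\pm^{-1}$. The support of $v_i^\pm$ has a boundary point outside $E$, so $v_i^\pm$ does not fix $x$. Let $(p_i^\pm,q_i^\pm)$ be its bump containing $x$. Since $v_i^\pm$ has a fixed point in $J^\pm$, we have
\[
q_i^+\in J^+\qquad\text{and}\qquad p_i^-\in J^-.
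\]

Now apply powers of $h$ to the bump $(p_i^+,q_i^+)$. By \eqref{eq limits}, the right endpoint $h^n(q_i^+)$ tends to $x$. The left endpoint $h^n(p_i^+)$ tends to $a$ if $p_i^+\in J^-$, and otherwise it is at most $a$ for all $n$. So, for $n$ large and all $i,j$,
\[
h^n(p_i^+)<p_j^-<x<h^n(q_i^+)<q_j^-.
\]
Thus $h^nv_i^+h^{-n}$ and $v_j^-$ are linked, and we may take $\gamma=f_-^{-1}h^nf_+$. \hfill$\square$

\medskip

A nontrivial group is called \emph{prime} if $[N_1,N_2]\neq\{id\}$ for all nontrivial normal subgroups $N_1$ and $N_2$.

\begin{cor}\label{cor prime}
\emph{The group $L$ is prime, and each of its nontrivial normal subgroups contains a free subsemigroup.}
\end{cor}

\noindent\emph{Proof:} Let $N_1,N_2$ be nontrivial normal subgroups, possibly equal. Lemma \ref{lem fixed} gives nontrivial elements $v_i\in N_i$ with fixed points. By Proposition \ref{prop link}, an element of $N_1$ is linked with an element of $N_2$. Both assertions follow. \hfill$\square$

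\section{From the germs to the whole group}

\subsection{A technical proposition}\label{sec technical}

\begin{prop}\label{prop local}
\emph{Let $L$ be a group of order-preserving bijections of a compact ordered space $X$, and let $K$ be a normal subgroup such that $L/K$ is prime. Then at least one of the following holds.}

\smallskip
\noindent $(1)$ \emph{There is a point $z$ fixed by $L$ such that $L_z^0\subseteq K$.}

\smallskip
\noindent $(2)$ \emph{There is a normal subgroup $M\not\subseteq K$ of $L$ with the following property. Each $v_1\in M\setminus K$ has a conjugate $v_2\neq v_1$ in $L$ such that, for every $\gamma\in L$,}
\[
[\gamma v_1\gamma^{-1},v_2]\in K\qquad\text{\emph{or}}\qquad[\gamma v_2\gamma^{-1},v_1]\in K.
\]
\end{prop}

\noindent\emph{Proof:} For normal subgroups we have $[N_1,N_2]\subseteq N_1\cap N_2$. So primeness gives:
\begin{equation}\label{eq inter}
\text{if $K$ contains a finite intersection of normal subgroups of $L$, it contains one of them.}
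\end{equation}
Let $\Fix(L)$ be the set of global fixed points. It is closed and contains both endpoints of $X$. Its complement is a disjoint union of $L$-invariant open intervals with endpoints in $\Fix(L)$, which we call \emph{gaps}. Assume that $(1)$ fails.

\smallskip
\noindent\underline{Claim 1.} Some $v\in L\setminus K$ is trivial on a neighborhood of $\Fix(L)$.
\smallskip

For each $z\in\Fix(L)$, choose $g_z\in L\setminus K$ that is trivial on an open set $U_z\ni z$. Let $N_z$ be the normal closure of $g_z$. Each element of $N_z$ is trivial on a finite intersection of translates of $U_z$, hence on a neighborhood of $U_z\cap\Fix(L)$. By compactness, finitely many sets $U_{z_1},\dots,U_{z_n}$ cover $\Fix(L)$. By \eqref{eq inter}, the subgroup $N_{z_1}\cap\dots\cap N_{z_n}$ has an element $v$ outside $K$. This proves Claim 1.

\smallskip

Let $M$ be the normal closure of $v$. Each element of $M$ is trivial near $\Fix(L)$.

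\smallskip
\noindent\underline{Claim 2.} There is a gap $O$ such that every element of $M$ that is trivial on $O$ lies in $K$.
\smallskip

The closure of the support of $v$ is compact and misses $\Fix(L)$. So it lies in finitely many gaps $O_1,\dots,O_k$, and $M$ is trivial outside their union. Let $M_j$ consist of the elements of $M$ that are trivial on $O_j$. These subgroups are normal in $L$ and have trivial intersection. By \eqref{eq inter}, one of them lies in $K$. This proves Claim 2.

\smallskip

Let $v_1\in M\setminus K$. The part of its support lying in $O$ is nonempty by Claim 2. It is contained in a closed interval $I_1=[c,d]\subseteq O$, because $v_1$ is trivial near the endpoints of $O$. The supremum of the orbit $Lc$ is fixed by $L$, so it is the right endpoint of $O$. Hence $g(c)>d$ for some $g\in L$. Put $v_2=gv_1g^{-1}$ and $I_2=gI_1$. Then $I_2$ lies entirely to the right of $I_1$, and in particular $v_2\neq v_1$.

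Let $\gamma\in L$. If $\gamma I_1$ meets $I_2$, then $\gamma I_2$ lies to the right of a point of $I_2$, so it misses $I_1$. Thus $\gamma I_1\cap I_2=\emptyset$ or $\gamma I_2\cap I_1=\emptyset$. The corresponding commutator belongs to $M$ and is trivial on $O$. By Claim 2, it belongs to $K$. \hfill$\square$

\subsection{Proof of Theorems C and A}

Let $G$ be tame. Then $G$ has no free subgroups, because every nontrivial normal subgroup of $F_2$ is free and non-Abelian. Suppose that a finitely generated subgroup of $G$ has a cusp action. Its image in $\mathrm{Homeo}_+(\R)$ is a nontrivial quotient without free subgroups. By Corollary \ref{cor prime}, all nontrivial normal subgroups of this image contain free subsemigroups, contrary to tameness. So tame groups are cusp-free.

Now let $G$ be a group of order-preserving bijections of a compact ordered space. If $G$ is cusp-free, then so are its groups of germs, being quotients of subgroups. Conversely, assume that all the groups of germs are cusp-free. Note that if a subgroup $L$ of $G$ fixes $z$, then $L/L_z^0$ embeds in $G_z/G_z^0$, and is therefore cusp-free.

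\smallskip
\noindent\underline{Claim.} The group $G$ has no free subgroups.
\smallskip

Suppose that $L\subseteq G$ is isomorphic to $F_2$. This group is prime, so Proposition \ref{prop local} applies with $K=\{id\}$. In case $(1)$, the group $L=L/L_z^0$ is cusp-free, contrary to Example \ref{ex modular}. In case $(2)$, taking $\gamma=id$ gives two distinct conjugate elements that commute. This cannot happen in a free group, and the claim follows.

\smallskip

Suppose now that a finitely generated subgroup $L$ of $G$ has a cusp action, with kernel $K$. By the Claim, the results of \S 3 apply to $L/K$. In particular $L/K$ is prime, so we may use Proposition \ref{prop local}.

\smallskip
\noindent{\bf Case 1.} There is a point $z$ fixed by $L$ with $L_z^0\subseteq K$.
\smallskip

Then the cusp action factors through the finitely generated, cusp-free group $L/L_z^0$. This is absurd.

\smallskip
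\noindent{\bf Case 2.} There is a normal subgroup $M$ as in $(2)$.
\smallskip

By Lemma \ref{lem fixed}, some $v_1\in M\setminus K$ has a fixed point in the cusp action. So does its conjugate $v_2$. Proposition \ref{prop link} gives $\gamma\in L$ such that $\gamma v_i\gamma^{-1}$ and $v_j$ are linked in the cusp action for all $i,j\in\{1,2\}$. Then neither commutator in $(2)$ lies in $K$, again a contradiction.

\smallskip

Hence $G$ is cusp-free, and Theorem C is proved. Under the hypothesis of Theorem A, the group $G$ is cusp-free by Theorem C. By Theorem B, the space $\LO(G)$ is then finite or has no isolated points. The last assertion of Theorem A is the topological characterization of the Cantor set. \hfill$\square$

\begin{rem}
If $G/N$ is cusp-free and $N$ has no free subsemigroups, then $G$ is cusp-free. Indeed, a free subgroup of $G$ would meet $N$ trivially and embed in $G/N$, so there is none. By Corollary \ref{cor prime}, a cusp action of a finitely generated subgroup $L$ of $G$ is then trivial on $L\cap N$, so it factors through a subgroup of $G/N$. By induction on the derived length, the dichotomy thus holds for every left-orderable group having a solvable normal subgroup with quotient as in Theorem A.
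\end{rem}

\subsection{An application to piecewise projective groups}

\noindent\emph{Proof of Corollary \ref{cor pp}:} In the case of the line, add the endpoints $\pm\infty$. The stabilizer of a point of $\R\mathrm{P}^1$ in $\mathrm{PSL}_2(\R)$ is metabelian. Each group of germs of $G$ embeds in a product of at most two such stabilizers, one for each side of the point. So Theorem A applies.

It remains to see when $\LO(G)$ is finite. A nontrivial element of $G$ has finitely many bumps. Declare it positive if it moves the points of its leftmost bump to the right. This defines a bi-invariant ordering of $G$. Hence, if $\LO(G)$ is finite, the series of Theorem \ref{thm tararin} has length at most one, and $G$ embeds in $\Q$. \hfill$\square$

\subsection{An example and a question}

The hypothesis of Theorem A cannot be dropped at even one point.

\begin{ex}\label{ex sharp}
Let $G=F_2\times\Z$. For $k\geq1$, let $G_k$ be the product of $\Z$ with the free nilpotent group of rank two and class $k$. This quotient of $G$ is countable and left-orderable, so it acts faithfully on $[\frac{1}{k+1},\frac1k]$ by orientation-preserving homeomorphisms. Together these actions define an action of $G$ on $[0,1]$, which is faithful because $F_2$ is residually nilpotent. The group of germs at every point other than $0$ is nilpotent. Yet $\LO(G)$ is infinite and has isolated points \cite{mr}.
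\end{ex}

Virtually solvable groups satisfy a law, so one may also hope to extend \cite{rt} in the following direction. We have not been able to do so.

\begin{qs}\label{q law}
Is every group satisfying a nontrivial law cusp-free?
\end{qs}

By Theorems B and C, a positive answer would give Theorem A for groups of germs satisfying a law. By Corollary \ref{cor prime}, a negative answer requires a finitely generated, left-orderable, prime group that satisfies a law and all of whose nontrivial normal subgroups contain free subsemigroups.

\end{document}
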